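\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\def\N{\mathbb N}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\PP{\mathcal P}
\def\Pal{\mathrm{Pal}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\begin{document}
\title{Palindromic complexity of simple Parry words\\ by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each real number $\beta>1$ with a finite R\'enyi expansion $d_\beta(1)=t_1\cdots t_m$
determines a substitution and its fixed point $u_\beta$. Ambro\v z, Frougny, Mas\'akov\'a
and Pelantov\'a proved that $u_\beta$ has infinitely many palindromic factors exactly when
$t_1=\cdots=t_{m-1}$, and that its palindromic and factor complexities then satisfy
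$\PP(n+1)+\PP(n)=\C(n+1)-\C(n)+2$. We give a short self-contained proof. Its main step is
to round up the outer blocks of zeros of a palindrome and to count the fibres of this
operation. The same fibres give the exact values of $\PP(n)$ and $\C(n+1)-\C(n)$.
\end{abstract}

\section{Introduction}

The gaps between consecutive integers of a numeration system with a Parry base $\beta$
are coded by an infinite word $u_\beta$, which serves as a model of a one-dimensional
quasicrystal. Palindromes express the local symmetries of such a model and bear on the
spectrum of the associated Schr\"odinger operator~\cite{HKS}. One therefore wishes to compare
the number $\PP(n)$ of palindromic factors of length $n$ with the number $\C(n)$ of all
factors of that length.

For simple Parry numbers, with $d_\beta(1)=t_1\cdots t_m$, this was done by Ambro\v z,
Frougny, Mas\'akov\'a and Pelantov\'a~\cite{AFMP}. They showed that $u_\beta$ contains
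infinitely many palindromes if and only if $t_1=\cdots=t_{m-1}$, and that in this
case, called \emph{confluent},
\begin{equation}\label{e:main}
\PP(n+1)+\PP(n)=\C(n+1)-\C(n)+2\qquad\text{for all } n\in\N .
\end{equation}
They also computed $\PP(n)$, and proved that $u_\beta$ is then \emph{full}: its prefix of
length $n$ contains $n+1$ palindromes for every $n$. Their proof of~\eqref{e:main} takes
from~\cite{FMP} the classification of the left special factors and the values of
$\C(n+1)-\C(n)$. It then determines the extensions of each palindrome and compares the two
results, the Arnoux--Rauzy case being treated apart.

Later work offers a shorter route. For words with language closed under reversal, Bucci,
De Luca, Glen and Zamboni~\cite{BDGZ} proved with Rauzy graphs that~\eqref{e:main} is
equivalent to fullness. Balkov\'a, Pelantov\'a and Starosta~\cite{BPS} extended this to a
formula for the palindromic defect. The part specific to $u_\beta$ is thus its fullness.
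In~\cite[Theorem~9.3]{AFMP} it is proved by a minimal counterexample: one lists the blocks
of zeros in $u_\beta$, distinguishes cases according to the last block of a prefix,
desubstitutes, and follows the occurrences of the longest palindromic suffix. Morphisms
preserving fullness are studied in~\cite{GJWZ,DP}. The results of~\cite{DP} cover the
Arnoux--Rauzy case $t_m=1$, but for $t_m\ge2$ the substitution lies outside the class
$P_{ret}$ considered there.

In this paper fullness is obtained from a count of a few lines (Proposition~\ref{p:full}).
Each palindrome of a word $w$ ending in a letter $a$ yields as many palindromes in the image
of $w$ as there are letters in the image of $a$, and these numbers add up to the largest
possible total. The argument needs no information on the language of $u_\beta$, no
desubstitution of factors and no distinction of cases in the parameters. A second count
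gives~\eqref{e:main} (Theorem~\ref{t:main}). The criterion for infinitely many palindromes
(Theorem~\ref{t:crit}) follows from one forbidden factor. Finally, the first count lists
all the palindromes, and we read the values of $\PP(n)$ from this list
(Theorem~\ref{t:values}).

Several ingredients are borrowed, and we reprove each of them. Lemma~\ref{l:djp} is due
to Droubay, Justin and Pirillo~\cite{DJP}. That a full word has as many palindromes ending in
$a$ as occurrences of $a$ is observed in~\cite[Section~2]{GJWZ}. The map $T$ and the words
$U^{(k)}$, $V^{(k)}$ come from~\cite{AFMP,FMP}. The second count, Lemma~\ref{l:count}, is
in substance the zero-defect case of~\cite[Lemma~9]{BPS}, and the dichotomy in its proof
also appears in~\cite[Section~2]{BDGZ}. What we add is the first count and its use in
Section~\ref{s:values}, together with the short argument for Theorem~\ref{t:crit}.

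\section{Preliminaries}

We write $|w|$ for the length of a word $w$, $\widetilde w$ for its reversal and
$\varepsilon$ for the empty word. The word $w$ is a \emph{palindrome} if $w=\widetilde w$;
this includes $\varepsilon$. For an infinite word $u$, the set of its palindromic factors is
$\Pal(u)$, and $\PP$ and $\C$ have the meaning given above. The language of $u$ is
\emph{closed under reversal} if $\widetilde w$ is a factor of $u$ whenever $w$ is.

\begin{lem}[\cite{DJP}]\label{l:djp}
In any word, the first occurrences of two distinct palindromes end at distinct positions.
\end{lem}

\begin{proof}
If two distinct palindromes end at the same position, the shorter is a proper suffix of the
longer. It is then also a proper prefix of the longer, so it has occurred before.
\end{proof}

The first occurrence of $\varepsilon$ ends at position $0$. Hence $w=w_1\cdots w_n$ contains
at most $n+1$ palindromes, and $w$ is called \emph{full} (or \emph{rich}) if it contains $n+1$.
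This means that for each $i=0,\dots,n$ there is a palindrome, denoted by $p_i$, whose
first occurrence ends at position $i$. Note that $p_0=\varepsilon$, that $p_i$ ends in the
letter $w_i$ for $i\ge1$, and that prefixes of full words are full. An infinite word is
\emph{full} if all its prefixes are. In that case $p_0,p_1,p_2,\dots$ lists each of its
palindromes exactly once.

Let $\beta$ be a simple Parry number with $d_\beta(1)=t_1\cdots t_m$. All we use about these
non-negative integers is that $t_m\ge1$ and that $t_1\ge t_i$ for every $i$~\cite{parry}. We
assume $m\ge2$, since for $m=1$ one has $u_\beta=000\cdots$ and~\eqref{e:main} reads $2=2$.
The associated substitution~\cite{fabre} acts on $\A=\{0,\dots,m-1\}$ by
$$
\varphi(a)=0^{t_{a+1}}(a+1)\quad\text{for } a\le m-2,\qquad\qquad \varphi(m-1)=0^{t_m},
$$
and $u_\beta=\lim_{k\to\infty}\varphi^k(0)$ is its fixed point.

The last letter of $\varphi(a)$ is $a+1$ modulo $m$. Consequently every letter occurs in
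$u_\beta$, and $\varphi$ is injective on $\A^*$, as one sees by decoding from the right.
Moreover each $\varphi^m(a)$ contains $0$, so $u_\beta$ is a concatenation of words
$\varphi^{k+m}(a)$, each containing $\varphi^k(0)$. Thus $u_\beta$ is \emph{uniformly
recurrent}: any given factor occurs in all sufficiently long factors.

\section{Words $u_\beta$ with infinitely many palindromes}

We begin with the confluent case, where $t_1=\cdots=t_{m-1}=t$ and $t_m=s$ with
$t\ge s\ge1$. For $w\in\A^*$ put
$$
T(w)=\varphi(w)0^t .
$$
Every letter $a$ satisfies $\varphi(a)0^t=0^t\widetilde{\varphi(a)}$. Moving the block $0^t$
to the left one letter at a time, we obtain for all words $x,y,z$
\begin{equation}\label{e:T}
T(xyz)=\varphi(x)\,T(y)\,\widetilde{\varphi(\widetilde z)} .
\end{equation}

\begin{lem}\label{l:T}
The map $T$ is injective and sends palindromes to palindromes. If $y$ is a factor of $w$,
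then $T(y)$ is a factor of $T(w)$. The words $V^{(k)}=T^k(\varepsilon)$, $k\ge0$, are
palindromic prefixes of $u_\beta$ of increasing length.
\end{lem}

\begin{proof}
Injectivity is inherited from $\varphi$. Formula~\eqref{e:T} gives the claim on factors, and
with $x=y=\varepsilon$ it says that $T(z)$ is the reversal of $T(\widetilde z)$. If $y$ is a
prefix of $u_\beta$, take a longer prefix $yz$ with $|z|\ge t$. By~\eqref{e:T}, $T(y)$ is
a prefix of $\varphi(yz)0^t$, hence of $\varphi(yz)$, hence of $u_\beta$. Finally
$|T(y)|>|y|$.
\end{proof}

\begin{thm}\label{t:crit}
The set $\Pal(u_\beta)$ is infinite if and only if $t_1=\cdots=t_{m-1}$. In that case the
language of $u_\beta$ is closed under reversal.
\end{thm}

\begin{proof}
In the confluent case the palindromes $V^{(k)}$ exhaust $u_\beta$, which gives both
assertions.

Otherwise let $b\le m-1$ be the least index with $t_b\ne t_1$. Then $b\ge2$ and
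$t_b<t_1=t_{b-1}$. The word $\varphi(b-2)$ ends in $0(b-1)$, so $u_\beta$ contains
$\varphi(0)\varphi(b-1)=0^{t_1}10^{t_b}b$. By uniform recurrence, a sufficiently long
palindrome of $u_\beta$ would contain $10^{t_b}b$, and therefore $b0^{t_b}1$. This is
impossible, because in $u_\beta=\varphi(u_\beta)$ the letter $1$ is always preceded by
$0^{t_1}$.
\end{proof}

From now on $\beta$ is confluent.

\section{Palindromes in the prefixes of $u_\beta$}\label{s:full}

A palindrome $z\in\A^*$ is uniquely of the form $0^j$ or $0^jq0^j$, where $j\ge0$ and $q$ is a
palindrome that begins and ends with a non-zero letter.

\begin{de}
Let $\overline z$ be the palindrome obtained from $z$ by rounding $j$ up to the least term
$\ge j$ of the progression $t,\ t+s,\ t+2s,\dots$ For a palindrome $p$, let $S(p)$ be the set
of palindromes $z$ with $\overline z=T(p)$.
\end{de}

The elements of $S(p)$ are factors of $T(p)$. The sets $S(p)$ are pairwise disjoint, since $T$
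is injective.

\begin{prop}\label{p:full}
If $w\in\A^*$ is full, then so is $T(w)$. The palindromes of $T(w)$ are exactly the elements
of the sets $S(p)$, where $p$ runs over the palindromes of $w$.
\end{prop}

\begin{proof}
If a palindrome $p$ ends in exactly $k$ letters $m-1$, then $T(p)$ ends in exactly $t+ks$
zeros. The number of integers $j\ge0$ that are rounded to $t+ks$ is $t+1$ for $k=0$, and $s$
for $k\ge1$. Therefore
$$
\#S(\varepsilon)=t+1,\qquad\qquad \#S(p)=|\varphi(a)|\quad\text{if $p$ ends in the letter $a$.}
$$
Let $w=w_1\cdots w_n$ be full. By Lemma~\ref{l:T}, the disjoint sets $S(p_0),\dots,S(p_n)$
consist of factors of $T(w)$. Since $p_i$ ends in $w_i$, together they contain
$$
t+1+|\varphi(w_1)|+\cdots+|\varphi(w_n)|=|T(w)|+1
$$
palindromes. By Lemma~\ref{l:djp} there are no others.
\end{proof}

\begin{ex}
For $d_\beta(1)=22$ we have $\varphi(0)=001$ and $\varphi(1)=00$. The four palindromes of
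$w=010$ produce the eleven palindromes of $T(w)=0010000100$:
$$
\begin{array}{ll}
S(\varepsilon)=\{\varepsilon,\,0,\,00\}, & S(0)=\{1,\,010,\,00100\},\\[1mm]
S(1)=\{000,\,0000\}, & S(010)=\{100001,\,01000010,\,0010000100\}.
\end{array}
$$
\end{ex}

\begin{thm}\label{t:full}
The word $u_\beta$ is full.
\end{thm}

\begin{proof}
The empty word is full, hence so are the arbitrarily long prefixes $T^k(\varepsilon)$ of
$u_\beta$.
\end{proof}

\section{Palindromic and factor complexity of $u_\beta$}\label{s:main}

\begin{lem}[cf.~\cite{BPS}]\label{l:count}
For a full infinite word with language closed under reversal, and for every $n\in\N$,
\begin{equation}\label{e:count}
\frac{\C(n)+\PP(n)}{2}=\PP(0)+\PP(1)+\cdots+\PP(n)-n .
\end{equation}
\end{lem}

\begin{proof}
The left side is the number of classes $\{x,\widetilde x\}$ of factors of length $n$. We
count each class at the position where it is first met. For $i\ge n$, let $x$ be the factor of
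length $n$ ending at position $i$.
\begin{itemize}
\item If $|p_i|\le n$, then both $x$ and $\widetilde x$ contain $p_i$, so neither has an
occurrence ending before $i$.
\item If $|p_i|>n$, then $\widetilde x$ is a proper prefix of $p_i$, so it has an occurrence
ending before $i$.
\end{itemize}
The number of classes is thus the number of $i\ge n$ with $|p_i|\le n$. The inequality
$|p_i|\le n$ holds for $\PP(0)+\cdots+\PP(n)$ indices $i\ge0$, and these include the $n$
indices $0,\dots,n-1$.
\end{proof}

\begin{thm}\label{t:main}
If $\beta$ is confluent, then $u_\beta$ satisfies
$$
\PP(n+1)+\PP(n)=\C(n+1)-\C(n)+2\qquad\text{for all } n\in\N .
$$
\end{thm}

\begin{proof}
Lemma~\ref{l:count} applies by Theorems~\ref{t:crit} and~\ref{t:full}.
Subtracting~\eqref{e:count} for $n$ from~\eqref{e:count} for $n+1$ gives
$\C(n+1)-\C(n)+\PP(n+1)-\PP(n)=2\PP(n+1)-2$.
\end{proof}

\section{Values of the palindromic complexity}\label{s:values}

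The proof of the main theorem is complete. We now show that the sets $S(p)$ also give the
explicit formulas of~\cite{AFMP}. Put $U^{(k)}=T^{k-1}(0^{t+s-1})$ for $k\ge1$, and recall
that $V^{(k)}=T^{k-1}(0^t)$. We write $[X]=1$ if the statement $X$ is true, and $[X]=0$
otherwise. An \emph{extension} of $y\in\Pal(u_\beta)$ is a factor $aya$ of $u_\beta$ with
$a\in\A$. Let $\delta(y)+1$ be the number of extensions of $y$.

\begin{prop}\label{p:ext}
The words $V^{(k)}$ and $U^{(k)}$ belong to $\Pal(u_\beta)$, and every $y\in\Pal(u_\beta)$
satisfies
$$
\delta(y)=\sum_{k\ge1}\bigl([y=V^{(k)}]-[y=U^{(k)}]\bigr).
$$
\end{prop}

\begin{proof}
Proposition~\ref{p:full}, applied to the prefixes $V^{(k)}$, shows that the sets $S(p)$ with
$p\in\Pal(u_\beta)$ partition $\Pal(u_\beta)$. In particular $T$ maps $\Pal(u_\beta)$ into
itself.

In $u_\beta$ every non-zero letter is preceded by $0$. So the only powers of the letter $m-1$
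that occur are $\varepsilon$ and $m-1$, and the powers of $0$ that occur form the set
$S(\varepsilon)\cup S(m-1)=\{0^j\mid 0\le j\le t+s\}$. This proves the first assertion. It
also shows that $\varepsilon$ and $m-1$ have one extension each, namely $00$ and $0(m-1)0$.

Let $p\in\Pal(u_\beta)\setminus\{\varepsilon,m-1\}$ end in $a$. Then $S(p)$ is a chain of
$|\varphi(a)|$ words containing a non-zero letter. It starts with $T(p)$, and each of its
members is an extension of the next. If $p=a$, the last member is a letter. If $p=ap'a$, the
last member is an extension of $T(p')$, because
$T(p)=\varphi(a)T(p')\widetilde{\varphi(a)}$ by~\eqref{e:T}. As the chains and the powers of $0$
exhaust $\Pal(u_\beta)$, we have found all extensions:
\begin{itemize}
\item[(a)] A member of a chain other than the first has one extension, so $\delta=0$ there.
\item[(b)] For $p\ne\varepsilon,m-1$, the word $T(p)$ has one extension for each extension of
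$p$, so $\delta(T(p))=\delta(p)$.
\item[(c)] The word $0^j$ has the extension $0^{j+2}$ if $j\le t+s-2$. It has one extension
lying in a chain if it equals $T(\varepsilon)=0^t$ or $T(m-1)=0^{t+s}$, and none otherwise.
Hence $\delta(0^j)=[j=t]-[j=t+s-1]$.
\end{itemize}
These rules determine $\delta$ by induction on the length. The sum in the statement obeys
the same rules, since $T$ is injective and no $V^{(k)}$ or $U^{(k)}$ with $k\ge1$ equals
$\varepsilon$ or $m-1$.
\end{proof}

Let $v_k=|V^{(k)}|$, $u_k=|U^{(k)}|$ and $G_k=|\varphi^k(0)|$. By induction
$T^k(w)=\varphi^k(w)V^{(k)}$, whence
$$
v_k=t(G_0+\cdots+G_{k-1}),\qquad u_k=v_k+(s-1)G_{k-1},\qquad v_k\le u_k<v_{k+1}.
$$
The intervals $J_k=\{n\in\N\mid v_k<n\le u_k\}$, $k\ge1$, are therefore disjoint.

\begin{thm}\label{t:values}
Put $c(n)=1$ for $n$ even and $c(n)=m$ for $n$ odd. Then, with congruences taken modulo $2$,
\begin{equation}\label{e:values}
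\PP(n)=c(n)+\#\{k\ge1\mid v_k<n,\ v_k\equiv n\}-\#\{k\ge1\mid u_k<n,\ u_k\equiv n\},
\end{equation}
and $\C(n+1)-\C(n)=m-1+[n\in J_k\text{ for some }k]$.
\end{thm}

\begin{proof}
We have $\PP(0)=1$ and $\PP(1)=m$, and $\PP(n+2)-\PP(n)$ is the sum of $\delta(y)$ over the
palindromes $y$ of length $n$. So~\eqref{e:values} follows from Proposition~\ref{p:ext}. Adding
\eqref{e:values} for $n$ and $n+1$ gives
$\PP(n)+\PP(n+1)=m+1+\#\{k\ge1\mid v_k<n\le u_k\}$, and Theorem~\ref{t:main} yields the
second formula.
\end{proof}

\begin{rem}
To pass from~\eqref{e:values} to the four cases of~\cite[Theorem~7.1]{AFMP}, one needs only
the parities of $v_k$ and $u_k$. The \emph{center} of a palindrome is its middle letter if the
length is odd, and $\varepsilon$ otherwise. By~\eqref{e:T}, if $p$ has center $a$, then $T(p)$
has the same center as $T(a)$. Thus $T$ sends the center $a\le m-2$ to $a+1$, the center $m-1$ to
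the center of $0^{t+s}$, and the center $\varepsilon$ to the center of $0^t$. Starting from
$V^{(1)}=0^t$ and $U^{(1)}=0^{t+s-1}$, we obtain the following.
\begin{itemize}
\item[(i)] Let $t$ be even and $s$ odd. All $v_k$ and $u_k$ are even. So $\PP(n)=m$ for odd $n$,
and $\PP(n)=1+[n\in J_k\text{ for some }k]$ for even $n$.

\item[(ii)] Let $t$ and $s$ be odd. Both $v_k$ and $u_k$ are even if $m+1$ divides $k$, and both
are odd otherwise. So $\PP(n)=c(n)+[n\in J_k\text{ for some $k$ with }v_k\equiv n]$.

\item[(iii)] Let $t$ be odd and $s$ even. All $v_k$ and $u_k$ are odd except $u_1$. So
$\PP(n)=[n\le u_1]$ for even $n$, and for odd $n$
$$
\PP(n)=m+[n>v_1]+[n\in J_k\text{ for some }k\ge2].
$$

\item[(iv)] Let $t$ and $s$ be even. All $v_k$ are even, and $u_k$ is odd exactly for $k\le m$.
So $\PP(n)=\#\{1\le k\le m\mid n\le u_k\}$ for odd $n$, and for even $n$
$$
\PP(n)=1+\#\{1\le k\le m\mid v_k<n\}+[n\in J_k\text{ for some }k>m].
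$$
\end{itemize}
\end{rem}

\section{Conclusions}

The identity~\eqref{e:main} for $u_\beta$ reduces to two counts, Proposition~\ref{p:full} and
Lemma~\ref{l:count}, which treat $s=1$ and $s\ge2$ alike. The first difference of the factor
complexity, which~\cite{AFMP} takes from~\cite{FMP} as an input, comes out here as a
consequence. We have not revisited the results of~\cite{AFMP} on infinite palindromic
branches and their invariance under substitutions.

Proposition~\ref{p:full} holds for every full word and does not use $t\ge s$. The parameters may
therefore change at each step. If $T_1,T_2,\dots$ are maps of the above form on $\A^*$, with
arbitrary positive parameters, then the words $T_1T_2\cdots T_k(\varepsilon)$ are full
palindromes, each a proper prefix of the next by~\eqref{e:T}. By Lemma~\ref{l:count}, their
limit also satisfies~\eqref{e:main}.

\end{document}
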